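\documentclass[pra,amsmath,amsfonts,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\mathop{\rm div}\nolimits}
\newcommand{\tom}{\tilde\omega}

\begin{document}

\title{Smallest and large numbers of particles in localized modes of the quintic nonlinear Schr\"odinger equation with a periodic potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how many particles a stationary localized mode of the quintic nonlinear Schr\"odinger equation can carry in an arbitrary bounded, nonconstant periodic potential. In the attractive case we show that the number of particles decreases linearly as the frequency moves from the lowest band edge into the semi-infinite gap. The slope is an explicit sum of squares. This proves the positive slope conjecture of Ilan and Weinstein, and the proof works in every dimension. We deduce that the minimal number of particles is attained inside the gap, and that it lies strictly below both the band-edge value and the sharp threshold for ground states. In each finite gap, for either sign of the nonlinearity, the least number of particles at distance $\delta$ from the non-bifurcating edge is $B\ln(1/\delta)+O(1)$, with $B$ explicit. Every sufficiently large number of particles is carried by a gap soliton.
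\end{abstract}

\maketitle

\section{Introduction}

The equation
\begin{equation}\label{NLS}
iu_t+\Delta u-V(x)u-\sigma|u|^{4/d}u=0,\qquad x\in\mathbb R^d,
\end{equation}
with periodic $V$ describes nonlinear waves in a lattice, with repulsion for $\sigma=1$ and attraction for $\sigma=-1$. For $d=1$ it is the quintic nonlinear Schr\"odinger equation, used for one-dimensional Bose gases \cite{Kolom,AS}. For $d=2$ it is the cubic equation of self-focusing. The exponent is critical for the number of particles $N=\int|u|^2dx$. Without a lattice, all Townes solitons have the same $N=N_*$, equal to $\sqrt3\pi/2$ for $d=1$.

Alfimov, Konotop and Pacciani \cite{AKP} studied how a one-dimensional lattice removes this degeneracy. From a formal envelope equation they argued that $N$ cannot tend to zero and has a finite limit $N_e$ at the band edge. For a cosine potential they found numerically that the minimum of $N$ lies inside the gap, below $N_e$. They also observed unbounded growth of $N$ at one edge of the first finite gap. A formal series for the tails led them to conclude that this growth is logarithmic.

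Ilan and Weinstein \cite{IW} constructed band-edge solitons rigorously for smooth symmetric potentials. With $\omega_0$ the bottom of the spectrum, they obtained
\begin{equation}\label{IWexp}
N=N_e+\zeta_{1*}(\omega-\omega_0)+O\big((\omega-\omega_0)^2\big),\qquad N_e<N_* .
\end{equation}
They proved $\zeta_{1*}>0$ for weak one-dimensional potentials and conjectured it for every nonconstant potential. This is their \emph{positive slope conjecture}, on which their instability theorem depends. The link between the slope and instability was also studied asymptotically in \cite{Shi}. We know of no proof of the conjecture.

Other work concerns existence. For $d=2$, Wang and Zhao \cite{WZ} found ground states in an interval of $N$ ending at $N_*$, without locating its lower end. Gap solitons exist at each frequency of a finite gap \cite{AL,Pankov}, and solutions at a gap edge were found in \cite{BD}. Prescribed $N$ has been treated by multibump constructions under nondegeneracy assumptions \cite{AW}, and for supercritical nonlinearities \cite{HIJ}.

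In this paper we prove three results, with no assumption of smallness, smoothness or symmetry on $V$. Theorem 1 states that $\zeta_{1*}=2K>0$, with $K$ given by (\ref{K}). Theorem 2 gives the chain
\[
0<N_{\min}<N_0<N_e<N_* .
\]
Here $N_{\min}$ is the least number of particles in the semi-infinite gap, and ground states exist exactly for $N_0\le N<N_*$. Theorem 3 gives the logarithmic law in finite gaps with its exact coefficient, as a lower bound for all modes that is attained up to $O(1)$. It also shows that every sufficiently large $N$ occurs.

Several tools are borrowed. Harmonic coordinates are classical in homogenization \cite{JKO}. The sign of $K$ is a nonlinear analogue of the sign of the Burnett coefficient found in \cite{COV}. The passage from the least action to prescribed $N$ follows \cite{DST,DDGS}; see also \cite{mass}. Thresholds defined by a sharp inequality appear for discrete lattices in \cite{W99}, and the dual variational method in a gap goes back to \cite{AL}.

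\section{Statement of the problem}

Let $V\in L^\infty(\mathbb R^d)$ be real, periodic with respect to a lattice $\Gamma$, and not almost everywhere constant. We write $\av{\cdot}$ for the cell average and put $p=2+4/d$. A \emph{mode} is a real nonzero $\phi\in H^1$ such that $e^{-i\omega t}\phi$ solves (\ref{NLS}):
\begin{equation}\label{mode}
\Delta\phi+(\omega-V)\phi=\sigma|\phi|^{p-2}\phi .
\end{equation}
We denote by ${\cal N}(\omega)$ the infimum of $N(\phi)$ over modes of frequency $\omega$.

Let $w>0$ be the periodic solution of $(-\Delta+V)w=\omega_0w$ with $\av{w^2}=1$. It belongs to $C^{1,\alpha}$ and is not constant. Set
\[
a=w^2,\qquad b=w^p,\qquad \gamma=\av b,\qquad \lambda=\omega_0-\omega,
\]
\[
q(\phi)=\int\big(|\nabla\phi|^2+(V-\omega_0)|\phi|^2\big)=\int a\,|\nabla(\phi/w)|^2,\qquad P(\phi)=\int|\phi|^p .
\]
A mode satisfies $q+\lambda N+\sigma P=0$. So, as is well known, the semi-infinite gap $\lambda>0$ contains no modes when $\sigma=1$. In Secs.~III and IV we take $\sigma=-1$. The conserved energy is then $H=q-\frac2pP$.

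We use three known facts.

(K1) \cite{Kwong,W85} The equation $-\Delta Q+Q=Q^{p-1}$ has a unique positive $H^1$ solution up to translation. It is a radial Schwartz function with $|\nabla Q|\le CQ$. The kernel of its linearization is spanned by the $\partial_jQ$. We put $N_*=\int Q^2$.

(K2) \cite{W83,Kwong} One has $\frac2p\int|u|^p\le(\|u\|_2^2/N_*)^{2/d}\int|\nabla u|^2$, with equality only for multiples of dilated translates of $Q$. By the Pohozaev identity, a nonzero $H^1$ solution of $-\Delta u+\kappa u=|u|^{p-2}u$ with $\kappa\ge0$ has $\int|\nabla u|^2=\frac2p\int|u|^p$. Hence $\kappa>0$ and $\|u\|_2^2\ge N_*$, with equality only for $u=\pm\kappa^{d/4}Q(\sqrt\kappa(x-x_0))$.

(K3) \cite{Lions} A bounded sequence in $H^1$ that does not tend to zero in $L^p$ has, after translations, a nonzero weak limit point. For $\lambda>0$, minimizing sequences of $(q+\lambda N)/P^{2/p}$ normalized in $L^p$ are relatively compact in $H^1$ up to translations in $\Gamma$. Minimizers are positive up to a constant phase. The same holds for constant coefficients.

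\section{Modes near the lowest band edge}

\subsection{Harmonic coordinates.}

Let $X_j=x_j+\chi_j(x)$, where $\chi_j$ is periodic and $\dv(a\nabla X_j)=0$. Then $\chi_j\in C^{2,\alpha}$. Define
\[
G_{jk}=a\nabla X_j\cdot\nabla X_k,\qquad A=\av G .
\]
We have $\av{a\nabla X_j}=Ae_j$. Also $0<A\le I$, because $k\cdot Ak$ is the minimum of $\av{a|k+\nabla f|^2}$ over periodic $f$. The envelope soliton $F(y)=\gamma^{-d/4}Q(A^{-1/2}y)$ satisfies
\begin{equation}\label{F}
-A:\nabla^2F+F=\gamma F^{p-1},\qquad N_e:=\int F^2=\gamma^{-d/2}\sqrt{\det A}\;N_* .
\end{equation}
Jensen's inequality gives $\gamma>1$, so $N_e<N_*$, as in \cite{IW}.

Put $\lambda=\eps^2$, $\phi(x)=\eps^{d/2}w(x)v(\eps x)$ and $f_\eps(y)=f(y/\eps)$. Then (\ref{mode}) becomes
\begin{equation}\label{v}
-\dv(a_\eps\nabla v)+a_\eps v=b_\eps|v|^{p-2}v,\qquad N(\phi)=\int a_\eps v^2dy .
\end{equation}
Modes with $\eps\to0$ form a \emph{band-edge sequence} if $v\to F$ in $L^p$, after changes of sign and translations in $\eps\Gamma$. The solitons of \cite[Theorem 3.1]{IW} have this property.

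Let $f(x,y)$ be a finite sum of products of a bounded periodic function of $x$ and a Schwartz function of $y$. For a parameter $|\xi|\le1$ write
\[
[f](y)=f\big(y/\eps,\ \eps X(y/\eps)-\xi\big).
\]
Since the $X_j$ are harmonic, any $\Phi=\Phi(y)$ satisfies the exact identity
\begin{equation}\label{harm}
\dv(a_\eps\nabla[\Phi])=[G:\nabla^2\Phi].
\end{equation}
Moreover,
\begin{equation}\label{poisson}
\int[f]\,dy=\int\av f\,dy+O(\eps^k)\quad\mbox{for every }k .
\end{equation}
Indeed, the left side is the integral over one cell of $\eps^d\sum_{n\in\Gamma}f(x,\eps n+\eps X(x)-\xi)$, to which Poisson summation applies. Finally, the Poincar\'e inequality on each cell gives, for bounded periodic $g$,
\begin{equation}\label{osc}
\Big|\int(g_\eps-\av g)\,u\,dy\Big|\le C\eps\|\nabla u\|_1 .
\end{equation}
In particular, $\|[f]\|_{H^{-1}}=O(\eps)$ whenever $\av f\equiv0$. All these estimates are uniform in $\xi$.

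\subsection{The number of particles.}

Take $U=[F]$ as an approximate solution. By (\ref{harm}), its residual in (\ref{v}) is exactly $[r]$, where
\[
r(x,y)=-G(x):\nabla^2F(y)+a(x)F(y)-b(x)F(y)^{p-1}.
\]
By (\ref{F}), $\av r\equiv0$. So we can define $\theta(x,y)$, periodic in $x$ with zero mean, and a number $K\ge0$ by
\begin{equation}\label{K}
-\dv_x(a\nabla_x\theta)=r,\qquad K=\int\av{r\theta}\,dy=\int\av{a|\nabla_x\theta|^2}\,dy .
\end{equation}
Let $L_\eps=-\dv a_\eps\nabla+a_\eps-(p-1)b_\eps U^{p-2}$. We proceed in four steps.

\emph{Step 1: the corrector.} We have $\nabla(\eps^2[\theta])=\eps[\nabla_x\theta]+O(\eps^2)$ in $L^2$, and
\[
-\dv\big(\eps a_\eps[\nabla_x\theta]\big)=[r]-\eps\sum_j[a\nabla X_j\cdot\nabla_x\partial_{y_j}\theta].
\]
The last bracket has zero cell average, because $X_j$ is harmonic. Therefore
\begin{equation}\label{corr}
L_\eps(\eps^2[\theta])=[r]+O(\eps^2)\quad\mbox{in }H^{-1}.
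\end{equation}

\emph{Step 2: invertibility.} For small $\eps$ and $\xi$,
\begin{equation}\label{inv}
\|h\|_{H^1}\le C\|L_\eps h\|_{H^{-1}}\quad\mbox{if}\quad\int h\nabla F=0 .
\end{equation}
Otherwise there are $\eps,\xi\to0$ and such functions $h_n$ with $\|h_n\|_{H^1}=1$, $L_\eps h_n\to0$ and $h_n\rightharpoonup h$. Test with $[\Phi]$, where $\Phi\in C_c^\infty$, and use (\ref{harm}). Since $h_n\to h$ in $L^2_{\rm loc}$, the limit satisfies
\[
-A:\nabla^2h+h-(p-1)\gamma F^{p-2}h=0 .
\]
By (K1) and orthogonality, $h=0$. Then $\int U^{p-2}h_n^2\to0$, and $(L_\eps h_n,h_n)\to0$ forces $\|h_n\|_{H^1}\to0$. This is a contradiction.

\emph{Step 3: the remainder.} Given a band-edge sequence, write
\[
v=U+\rho,\qquad \rho=-\eps^2[\theta]+h .
\]
The map $\xi\mapsto\int h\nabla F$ converges in $C^1$ to $\xi\mapsto\int(F-F(\cdot-\xi))\nabla F$, which has a nondegenerate zero at the origin. So we can choose $\xi\to0$ with $\int h\nabla F=0$. Then $\|\rho\|_p\to0$, and
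\begin{equation}\label{rho}
L_\eps\rho=-[r]+b_\eps{\cal R},\qquad {\cal R}=|v|^{p-2}v-U^{p-1}-(p-1)U^{p-2}\rho .
\end{equation}
Taylor's formula gives
\[
|{\cal R}|\le C\big(U^{p-3}\rho^2+|\rho|^{p-1}\big)\ \ (p>3),\qquad
|{\cal R}|\le C\min\big(U^{p-3}\rho^2,\,|\rho|^{p-1}\big)\ \ (p\le3).
\]
In both cases $\|{\cal R}\|_{H^{-1}}\le C\|{\cal R}\|_{p'}=o(\|\rho\|_p)$. Since $\|\rho\|_p\le C(\eps^2+\|h\|_{H^1})$, Eqs.~(\ref{corr})--(\ref{rho}) yield
\begin{equation}\label{size}
\|h\|_{H^1}+\|\rho\|_2+\|\rho\|_p\le C\eps^2 .
\end{equation}

\emph{Step 4: dilation.} Let $\Lambda=\frac d2+y\cdot\nabla_y$ and $Z=[\Lambda F]$. We have $\nabla^2\Lambda F=(\Lambda+2)\nabla^2F$ and $(p-1)F^{p-2}\Lambda F=(\Lambda+2)F^{p-1}$. Hence (\ref{harm}) gives
\[
L_\eps Z=[(\Lambda+2)r]-2a_\eps U .
\]
Pairing (\ref{rho}) with $Z$, we obtain
\begin{equation}\label{pair}
2\int a_\eps U\rho=\int\rho\,[(\Lambda+2)r]+\int[r\Lambda F]-\int b_\eps{\cal R}Z .
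\end{equation}
The second term on the right is $O(\eps^4)$ by (\ref{poisson}). The third is $O(\eps^4)$ by (\ref{size}). Here we use H\"older's inequality for $p>3$, and for $p\le3$ the boundedness of $U^{p-3}Z$, which follows from (K1).

In the first term, $h$ contributes $O(\eps^3)$, because $\av{(\Lambda+2)r}=0$. By (\ref{poisson}), the rest equals, up to $O(\eps^4)$,
\[
-\eps^2\int\av{\theta(\Lambda+2)r}\,dy=-\eps^2\int\av{a\nabla_x\theta\cdot(\Lambda+2)\nabla_x\theta}\,dy=-2K\eps^2 .
\]
The last equality holds because $\Lambda$ is antisymmetric in $L^2(dy)$. Thus
\[
N=\int[aF^2]+2\int a_\eps U\rho+\int a_\eps\rho^2=N_e-2K\eps^2+O(\eps^3).
\]

\subsection{The sign of the slope.}

Suppose that $K=0$. Then $r\equiv0$. Substitute $y=A^{1/2}y'$ and average over spheres $|y'|=\mbox{const}$. With $\tau(x)=\frac1d{\rm tr}(A^{-1}G(x))$ we get
\[
0=-\tau\Delta Q+aQ-\frac b\gamma Q^{p-1}=(a-\tau)Q-\Big(\frac b\gamma-\tau\Big)Q^{p-1}.
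\]
The functions $Q$ and $Q^{p-1}$ are linearly independent, so $w^2=w^p/\gamma$. Then $w$, and hence $V$, is constant. This contradiction completes the proof of the following result.

\medskip\noindent
\textbf{Theorem 1} -- {\it Let $d\ge1$, $\sigma=-1$, and let $V$ be bounded, periodic and nonconstant. Then $K>0$, and along every band-edge sequence
\begin{equation}\label{slope}
N=N_e-2K(\omega_0-\omega)+O\big((\omega_0-\omega)^{3/2}\big),
\end{equation}
with a constant in the remainder that depends only on $V$. In particular, $\zeta_{1*}=2K>0$ in (\ref{IWexp}).}
\medskip

Theorem 3.4 of \cite{IW} states that, for $d=1,2$, the solitons constructed there are unstable near the edge if the conjecture holds. That conclusion is now unconditional.

The conjecture is formulated in \cite{IW} for noncritical powers too. For any Sobolev-subcritical $p>2$, put $\nu=2/(p-2)$ and replace $d/2$ by $\nu$ in the scaling of $\phi$, in the amplitude $\gamma^{-\nu/2}$ of $F$, and in $\Lambda$. The only change in the proof is that $\int f\Lambda f=(\nu-d/2)\int f^2$. It gives $\zeta_{1*}=(2+\nu-d/2)K$, which is again positive.

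For $d=1$ the slope is found by quadratures. Here $A=\av{1/a}^{-1}$, $G=A^2/a$, and
\[
r=f_1F-f_2\gamma F^5,\qquad f_1=a-A/a,\qquad f_2=b/\gamma-A/a .
\]
Since $\gamma\int F^6=\frac32N_e$ and $\gamma^2\int F^{10}=\frac{27}8N_e$,
\begin{equation}\label{K1}
K=N_e\Big(\big\|f_1-\tfrac32f_2\big\|_{-}^2+\tfrac98\|f_2\|_{-}^2\Big),\qquad
\|f\|_{-}^2=\min_c\Big\langle\frac1a\Big(\int_0^xf-c\Big)^2\Big\rangle .
\end{equation}
For $V=\eta V_1$ with $\av{V_1}=0$ and small $\eta$, this gives $2K\simeq136\sqrt3\,\pi\eta^2\av{(\partial^{-3}V_1)^2}$. Equation (3.18) in the arXiv version of \cite{IW} has the same form, with the prefactor 34 in place of 136. Nothing below depends on this constant.

\section{Semi-infinite gap, the minimal number of particles}

\subsection{Least-action modes.}

For $\lambda>0$ define
\begin{equation}\label{s}
s(\lambda)=\inf_{\phi\neq0}s_\phi(\lambda),\qquad s_\phi(\lambda)=\frac2{d+2}\,\frac{(q+\lambda N)^{1+d/2}}{P^{d/2}} .
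\end{equation}
By (K3) the infimum is attained. A positive minimizer, scaled so that $q+\lambda N=P$, is a mode. We call it a \emph{least-action mode} $\phi_\lambda$; it need not be unique. For any $\phi$ with $q+\lambda N=P$,
\begin{equation}\label{touch}
s_\phi(\lambda)=\frac{2P}{d+2}=H+\lambda N,\qquad s_\phi'(\lambda)=N .
\end{equation}
The function $s^{2/(d+2)}$ is concave, so $s$ is locally Lipschitz. The smooth function $s_{\phi_\lambda}$ touches $s$ from above at $\lambda$. This has two consequences. First, $s'(\lambda)=N(\phi_\lambda)$ almost everywhere. Second, $N(\phi_\lambda)=N$ at every local minimum of $s(\lambda)-N\lambda$.

For the free equation the infimum (\ref{s}) equals $N_*\lambda$. Since $V$ is bounded,
\begin{equation}\label{large}
s(\lambda)=N_*\lambda+O(1),\qquad\lambda\to\infty .
\end{equation}

We next show that the $\phi_\lambda$ form band-edge sequences as $\lambda\to0$. In the variables (\ref{v}), the trial function $[F]$ gives $\limsup s(\lambda)/\lambda\le N_e$. So the rescaled modes $v$ are bounded in $H^1$. By the Sobolev inequality they are bounded away from zero in $L^p$.

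Let $\bar v$ be $v$ with its Fourier transform restricted to $|k|\le\eps^{-1/4}$, and put $g=\nabla\bar v$. Then $v-\bar v\to0$ in $L^2\cap L^p$, $\|g\|_{H^1}\le C\eps^{-1/4}$ and $\|g\|_{H^2}\le C\eps^{-1/2}$. Expand the square below, integrate the cross term by parts and use (\ref{osc}). Summing over $j$, we find
\begin{eqnarray*}
0\le\int a_\eps\big|\nabla v-g_j(\nabla X_j)_\eps\big|^2
&=&\int a_\eps|\nabla v|^2+2\int v\,(a\nabla X_j)_\eps\cdot\nabla g_j+\int g\cdot G_\eps g\\
&=&\int a_\eps|\nabla v|^2-\int\nabla\bar v\cdot A\nabla\bar v+O(\eps^{1/2}).
\end{eqnarray*}
Applying (\ref{osc}) to $\bar v^2$ and $|\bar v|^p$ also gives
\[
\int a_\eps v^2=\int\bar v^2+o(1),\qquad \int b_\eps|v|^p=\gamma\int|\bar v|^p+o(1).
\]
Hence $\bar v$ is a minimizing sequence for the analogue of (\ref{s}) with constant coefficients $A$, $\gamma$ and $\lambda=1$. The minimum of that problem is $N_e$, and $\int|\bar v|^p\to\int F^p$. By (K1) and (K3), $v\to F$ in $L^p$ after translations.

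Theorem 1 therefore applies to all least-action modes. Integrating $s'=N(\phi_\lambda)$, we get
\begin{equation}\label{small}
s(\lambda)/\lambda=N_e-K\lambda+O(\lambda^{3/2}).
\end{equation}

\subsection{The threshold for ground states.}

By (\ref{large}), (\ref{small}) and $K>0$, the infimum $N_0=\inf_{\lambda>0}s(\lambda)/\lambda$ is attained at some $\lambda_0>0$, and $0<N_0<N_e$. For fixed $\phi$, the minimum of $s_\phi(\lambda)/\lambda$ is $N(pq/2P)^{d/2}$. So $N_0$ is the sharp constant in
\begin{equation}\label{GN}
\frac2pP(\phi)\le\Big(\frac{N(\phi)}{N_0}\Big)^{2/d}q(\phi).
\end{equation}

A \emph{ground state} is a minimizer of $H$ over complex $H^1$ functions with given $N$. There are three ranges of $N$.

For $N<N_0$ we have $H>0$ by (\ref{GN}). Widely spread functions give $\inf H=0$, so there is no ground state.

For $N_0\le N<N_*$, the function $s(\lambda)-N\lambda$ attains a minimum $E\le0$ at some $\lambda>0$. The corresponding $\phi_\lambda$ has $N$ particles and energy $E$. Conversely, let $\phi$ have $N$ particles and $H(\phi)\le0$. Then $\lambda(\phi)=(P-q)/N$ is positive, and (\ref{touch}) gives
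\begin{equation}\label{lower}
H(\phi)=s_\phi(\lambda(\phi))-N\lambda(\phi)\ge s(\lambda(\phi))-N\lambda(\phi)\ge E .
\end{equation}
So $\phi_\lambda$ is a ground state.

If in addition $N>N_0$, then $E<0$. By (\ref{lower}), along any minimizing sequence $\lambda(\phi)$ stays in a compact subset of $(0,\infty)$, and a subsequence is minimizing for (\ref{s}) at the limiting $\lambda$. By (K3) it is relatively compact up to translations. Solutions of (\ref{NLS}) with $N<N_*$ are global in $H^1$ and conserve $N$ and $H$ \cite{Caz}. The Cazenave--Lions argument \cite{CL} then shows that the set of ground states is orbitally stable.

For $N>N_*$, concentrating a multiple of $Q$ gives $\inf H=-\infty$. For $N=N_*$, (K2) and concentration at Lebesgue points of $V$ give $\inf H=({\rm ess\,inf}\,V-\omega_0)N_*$. A minimizer would have the modulus of a dilated $Q$, which is positive everywhere. This would force $V$ to be constant.

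\subsection{The minimum over all modes.}

Let $N_{\min}=\inf_{\omega<\omega_0}{\cal N}(\omega)$. The identity
\[
\int_0^{\lambda_0}\big(N(\phi_\lambda)-N_0\big)\,d\lambda=s(\lambda_0)-N_0\lambda_0=0
\]
has an integrand that is positive near $\lambda=0$. Hence $N_1:=N(\phi_{\lambda_1})<N_0$ for some $\lambda_1$. For $N_1<N<N_*$, the function $s(\lambda)-N\lambda$ drops immediately to the right of $\lambda_1$ and tends to $+\infty$. It therefore has a local minimum, and $N$ is carried by a least-action mode.

Now let $\phi$ be any mode with $\lambda\ge0$, and let $\phi_1\ne0$ be its positive or negative part. Testing (\ref{mode}) with $\phi_1$ gives $q(\phi_1)\le P(\phi_1)$. By (\ref{GN}),
\begin{equation}\label{nodal}
N(\phi_1)\ge\Big(\frac d{d+2}\Big)^{d/2}N_0 .
\end{equation}
In particular, for $d\le2$ a mode that changes sign has $N\ge N_0$.

To see that $N_{\min}$ is attained, take modes $\phi_n$ with $\lambda_n>0$ and $\limsup N(\phi_n)\le N_e$. Put $\eps_n^2=P(\phi_n)$. The numbers $\kappa_n=\lambda_n/\eps_n^2\le1/N(\phi_n)$ are bounded. Along a subsequence $\kappa_n\to\kappa$, and one of three cases occurs.

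(a) $\eps_n\to\infty$. The functions $\eps_n^{-d/2}\phi_n(y/\eps_n)$ are bounded in $H^1$ and have unit $L^p$ norm. By (K3), their translates have a nonzero weak limit, which solves the equation in (K2). Its number of particles is at least $N_*>N_e$, so this case is impossible.

(b) $\eps_n\to0$. In the same way, translates of $v_n=\eps_n^{-d/2}(\phi_n/w)(y/\eps_n)$ by elements of $\eps_n\Gamma$ have a weak limit $v\neq0$. Testing with $[\Phi]$ as in Step 2 gives $-A:\nabla^2v+\kappa v=\gamma|v|^{p-2}v$. By (K2), $\kappa>0$ and $\int v^2\ge N_e$. By (\ref{osc}), $N(\phi_n)=\int v_n^2+o(1)$. Hence $N(\phi_n)\to N_e$, the convergence is strong in $L^2$ and $L^p$, and $\pm v$ is a dilated translate of $F$. Thus $\phi_n$ is a band-edge sequence.

(c) $\eps_n$ has a finite positive limit. Then lattice translates of $\phi_n$ converge weakly to a mode with $\lambda=\lim\lambda_n\ge0$ and $N\le\liminf N(\phi_n)$.

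If $N(\phi_n)\to N_{\min}<N_e$, only (c) is possible. For $d\le2$ the limit has one sign, say $\phi=wv\ge0$. Suppose that its $\lambda$ is zero. Test $-\dv(a\nabla v)=bv^{p-1}$ with $\Phi(X(x)/R)$, where $\Phi\ge0$ is a smooth cutoff equal to 1 near the origin. By (\ref{harm}),
\[
\int bv^{p-1}\Phi(X/R)\le CR^{d/2-2}\|v\|_2\to0\quad\mbox{as }R\to\infty,
\]
which is impossible. So $\lambda>0$, and $N_{\min}$ is attained.

For $d=1$ there are no modes at all with $\lambda=0$. Indeed, (\ref{nodal}) holds on each nodal interval, so we may assume $v>0$ near $+\infty$. There $av'$ is decreasing, which is incompatible with $v>0$ and $v\to0$. Hence only (b) occurs when $\lambda_n\to0$. Applying Theorem 1 to modes with $N\le\min\{{\cal N}(\omega)+\lambda^2,N(\phi_\lambda)\}$, we see that ${\cal N}(\omega)$ itself obeys (\ref{slope}). We have proved the following.

\medskip\noindent
\textbf{Theorem 2} -- {\it Under the assumptions of Theorem 1:

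(i) $\big(\frac d{d+2}\big)^{d/2}N_0\le N_{\min}<N_0<N_e<N_*$. For some $N_1<N_0$, every $N\in[N_1,N_*)$ is carried by a positive mode.

(ii) Ground states exist if and only if $N_0\le N<N_*$. For $N_0<N<N_*$ they form an orbitally stable set.

(iii) For $d=1,2$, the value $N_{\min}$ is attained by a positive mode with $\omega<\omega_0$.

(iv) For $d=1$, ${\cal N}(\omega)=N_e-2K(\omega_0-\omega)+O((\omega_0-\omega)^{3/2})$ as $\omega\uparrow\omega_0$.}

\section{Gap solitons of the finite gaps}

Let now $d=1$ and $\sigma=\pm1$, and fix an open finite gap. Every nonconstant $V$ has one, by Borg's theorem \cite{Borg}. Let $\tom$ be its upper edge if $\sigma=1$ and its lower edge if $\sigma=-1$. Put $\omega=\tom-\sigma\delta$, with $0<\delta\le\delta_0$ and $\delta_0$ small. Then (\ref{mode}) reads
\begin{equation}\label{gap}
\phi''+(\tom-V)\phi=\sigma f,\qquad f=\delta\phi+\phi^5 .
\end{equation}

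In this section $w$ denotes the real Bloch function at $\tom$, with $\av{w^2}=1$, and $\gamma=\av{w^6}$. By Floquet theory \cite{Eastham}, a second solution of the linear equation is $xw+\psi$, where $w$ and $\psi$ are both periodic or both antiperiodic. The Wronskian $w^2+w\psi'-w'\psi$ is a nonzero constant. It equals $1/(2M)$, where $1/M$ is the second derivative of the band function at the edge. Its sign is therefore $\sigma$. We put
\begin{equation}\label{B}
D=\frac1{2|M|},\qquad B=\frac12\sqrt{\frac{3D}\gamma}=\sqrt{\frac3{8|M|\gamma}}\;.
\end{equation}
All constants below are independent of $\delta$ and of the mode.

\subsection{The tails.}

Define $\alpha,\beta$ by $\phi=\alpha w+\beta\psi$ and $\phi'=\alpha w'+\beta(w+\psi')$. Equation (\ref{gap}) is equivalent to
\[
\alpha'=\beta-\psi f/D,\qquad\beta'=wf/D .
\]
With $z=\beta/\alpha$ and $m=w+z\psi$, this becomes
\begin{equation}\label{ric}
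\frac{\alpha'}\alpha=z-\frac\psi D\big(\delta m+\alpha^4m^5\big),\qquad z'=\frac{\delta m^2+\alpha^4m^6}D-z^2 .
\end{equation}
Let $h_2$ and $h_6$ be periodic primitives of $w^2-1$ and $w^6-\gamma$. Set
\[
\zeta=\sqrt{\frac{\delta+\gamma\alpha^4/3}D},\qquad \ell=\frac{2\gamma\alpha^4}{3D\zeta},\qquad e=z-\zeta-\frac{\delta h_2+\alpha^4h_6}D .
\]
Then $0\le\ell\le2\zeta$, $\zeta'=\ell\alpha'/\alpha$, and $(\delta+\gamma\alpha^4)/D=\zeta^2+\ell\zeta$. When $|z|\le2\zeta\le1$, Eq.~(\ref{ric}) gives $\alpha'/\alpha=z+O(\zeta^2)$ and
\begin{equation}\label{e}
e'=\zeta^2+\ell\zeta-z^2-\ell z+O(\zeta^3)=-(\zeta+z+\ell)\,e+O(\zeta^3).
\end{equation}

Fix $C_1$ larger than the constant in the last remainder, and consider the strip $|e|\le C_1\zeta^2$. Choose $\alpha_0$ and $\delta_0$ so small that, in this strip and for $|\alpha|\le\alpha_0$,
\begin{equation}\label{rate}
z=\zeta+O(\zeta^2),\qquad\alpha'/\alpha=\zeta+O(\zeta^2)
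\end{equation}
both lie between $\zeta/2$ and $2\zeta$. On the boundary of the strip, $|e|$ strictly decreases by (\ref{e}), while $\zeta$ does not decrease. So the strip is forward invariant as long as $|\alpha|\le\alpha_0$.

At $\alpha=0$, the equation for $z$ is the Riccati equation of the linear problem. Its period map sends the strip into its interior, so it has a periodic solution $z_0(x)$ there. By (\ref{rate}), $z_0$ corresponds to the Floquet solution that decays at $-\infty$. Since $\omega$ lies in a gap, the origin is hyperbolic, and every mode lies on its unstable manifold. Hence $z-z_0\to0$ as $x\to-\infty$, and the mode starts inside the strip.

It follows that $|\alpha|$ increases monotonically from $0$ to $\alpha_0$, which it reaches at some point $x_-$. On this tail $\phi^2=\alpha^2(w^2+O(\zeta))$. Integration by parts gives $\int\alpha^2(w^2-1)\,dx=O(1)$, and (\ref{rate}) gives $\int\alpha^2\zeta\,dx=O(1)$. Changing the variable from $x$ to $|\alpha|$, we obtain
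\[
\int_{-\infty}^{x_-}\phi^2dx=\int_0^{\alpha_0}\frac{\alpha\,d\alpha}\zeta+O(1)
=B\,{\rm arcsinh}\Big(\alpha_0^2\sqrt{\frac\gamma{3\delta}}\Big)+O(1)=\frac B2\ln\frac1\delta+O(1).
\]
The last period of the tail also gives $\int_{-\infty}^{x_-}\phi^6dx\ge c_0>0$.

By reflection, the same holds on a right tail $[x_+,\infty)$. The tails are disjoint, because $z>0$ on the left one and $z<0$ on the right one. Thus every mode satisfies
\begin{equation}\label{tails}
N=B\ln\frac1\delta+\int_{x_-}^{x_+}\phi^2dx+O(1).
\end{equation}

\subsection{Modes with a bounded core.}

Let $L_\delta=\sigma(\partial_x^2+\tom-V)-\delta$, so that modes solve $L_\delta\phi=\phi^5$. The inverse $R_\delta$ has an exponentially decaying kernel and maps $L^{6/5}$ into $W^{2,6/5}\subset H^1$. It is smooth in $\delta>0$, with $\partial_\delta R_\delta=R_\delta^2$. Define the continuous function
\[
\mu(\delta)=\sup\{(g,R_\delta g):\ \|g\|_{6/5}=1\}.
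\]
Then
\begin{equation}\label{dual}
(L_\delta u,u)\le\mu\,\|L_\delta u\|_{6/5}^2\qquad\mbox{for all }u\in W^{2,6/5}.
\end{equation}
The gap has spectrum on both sides, so $(L_0u,u)>0$ for some $u\in C_c^\infty$. Inserting this $u$ in (\ref{dual}) shows that $\mu\ge c>0$ for small $\delta_0$.

The supremum is attained. Ekeland's principle gives a maximizing sequence $g_n$ with $u_n=R_\delta g_n$ satisfying $u_n-\mu g_n^{1/5}\to0$ in $L^6$. The $u_n$ are bounded in $H^1$, and $\|u_n\|_6\to\mu$. After lattice translations, a subsequence converges weakly and locally uniformly to some $u\ne0$. Then $g_n\rightharpoonup g=(u/\mu)^5$ and $R_\delta g=u$. Consequently
\[
\mu\|g\|_{6/5}^{6/5}=(g,R_\delta g)\le\mu\|g\|_{6/5}^2 .
\]
Since $\|g\|_{6/5}\le1$, this forces $\|g\|_{6/5}=1$. The function $\phi_\delta=\mu^{-5/4}u$ is a mode, and
\begin{equation}\label{PN}
P(\phi_\delta)=\mu^{-3/2}\le C,\qquad N(\phi_\delta)=\mu^{-5/2}\|R_\delta g\|_2^2 .
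\end{equation}

We claim that $x_+-x_-$ is bounded for these modes. If not, then by (\ref{PN}) there is a sequence of them with unit intervals $I\subset[x_-,x_+]$ on which $\int_I\phi^6\to0$. By (\ref{gap}), $\|\phi\|_{W^{2,6/5}(I)}\to0$. Let $P_1$ be the integral of $\phi^6$ to the left of $I$. The bound on the tails gives $c_0\le P_1\le P-c_0$. Multiply $\phi$ by a cutoff equal to 1 on the left of $I$ and to 0 on its right, and apply (\ref{dual}) with $\mu=P^{-2/3}$. The result is
\[
P_1\le P_1\,(P_1/P)^{2/3}+o(1).
\]
This is impossible, because $P$ is bounded and $c_0\le P_1\le P-c_0$. The claim follows. By H\"older's inequality, the integral in (\ref{tails}) is then bounded for $\phi_\delta$.

Finally, let $N>N(\phi_{\delta_0})$. By (\ref{tails}) we can choose $\delta_1<\delta_0$ with $N(\phi_{\delta_1})>N$. Consider
\[
t(\delta)=\tfrac23\mu(\delta)^{-3/2}+N\delta,\qquad\delta_1\le\delta\le\delta_0 .
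\]
At each point, $t$ is touched from above by the smooth function $\frac23(g,R_\delta g)^{-3/2}+N\delta$, where $g$ is the maximizer at that point. By (\ref{PN}), its derivative there is $N-N(\phi_\delta)$. This is negative at $\delta_1$ and positive at $\delta_0$. Hence the minimum of $t$ is interior, and at the minimum $N(\phi_\delta)=N$. We have proved the following.

\medskip\noindent
\textbf{Theorem 3} -- {\it Let $d=1$ and $\sigma=\pm1$. In any open finite gap, with $\tom$ as above and $B$ given by (\ref{B}),
\[
{\cal N}(\omega)=B\ln\frac1{|\omega-\tom|}+O(1)\qquad\mbox{as }\omega\to\tom .
\]
Moreover, every sufficiently large real $N$ is the number of particles of a mode in this gap whose frequency satisfies $C^{-1}e^{-N/B}\le|\omega-\tom|\le Ce^{-N/B}$.}

\section{Conclusion}

We have shown that every nonconstant lattice lowers the number of particles as the frequency leaves the lowest band edge. In harmonic coordinates the envelope soliton has a residual of zero mean, and the slope is twice the energy of the corrector that removes it. This settles the conjecture of \cite{IW}. It also shows that the interior minimum computed in \cite{AKP} for a cosine potential is present for all periodic potentials. In finite gaps, the logarithmic growth predicted in \cite{AKP} holds as a lower bound for every mode, with the sharp coefficient $B$, and all large numbers of particles occur.

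Some questions remain open. We do not know whether every number between $N_{\min}$ and $N_1$ is carried by a mode. The proof of $K>0$ uses the positivity of the lowest Bloch function, so it does not determine the slope at higher band edges. We have not studied the stability of the modes in Theorem 3.

\end{document}
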